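\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathscr{O}}
\newcommand\sy{\mathsf{S}}
\newcommand\pp{\scriptscriptstyle\bullet}
\newcommand\mo{\smallsetminus}
\newcommand\lr[1]{\langle #1\rangle}
\newcommand\oo{^{\mathrm{o}}}

\begin{document}

\title[Two quadrics and Jacobi's polynomials]{The cotangent bundle of an intersection of two quadrics via Jacobi's polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beauville, Etesse, H\"oring, Liu and Voisin proved that the symmetric tensors on a smooth intersection of two quadrics $X$ form a polynomial algebra, whose generators define a Lagrangian fibration of $T^*X$. For general $X$, they showed that the general fiber is an abelian variety with a subset of codimension at least $2$ removed. We give a short proof of these results, based on Lagrange interpolation and on Jacobi's description of divisors on a hyperelliptic curve. It needs no generality assumption on $X$.
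\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 2$ and a smooth complete intersection $X$ of two quadrics in $\P^{n+2}_{\C}$. A symmetric tensor on $X$, that is, an element of $H^0(X,\sy^{\pp}T_X)$, is the same thing as a regular function on the symplectic variety $T^*X$. The aim of this note is to give a simple proof of the following statement.

\begin{theo}
\emph{a)} The algebra $H^0(X,\sy^{\pp}T_X)$ is the symmetric algebra of its subspace $W:=H^0(X,\sy^2T_X)$, and $\dim W=n$.

\emph{b)} The evaluation map $\Phi:T^*X\rightarrow W^*\cong\C^n$ is a Lagrangian fibration.

\emph{c)} A general fiber of $\Phi$ is isomorphic to the complement, in an abelian variety, of a closed subset of codimension $\geq 2$.
\end{theo}

This is the main theorem of Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV}, except that they prove c) only when $X$ is general. They expected this restriction to be superfluous \cite[1.1]{BEHLV}.

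\subsection{Comments}
1) In \cite{BEHLV}, the fibers of the projectivization of $\Phi$ are described birationally by means of Reid's theorem on linear subspaces of an auxiliary intersection of two quadrics in $\P^{2n+1}$. To reach c) one then needs a dimension count in a larger family, which forces $X$ to be general, and the splitting of a double cover. For arbitrary $X$, part b) is obtained by deformation. Part a) requires a second argument, an induction on $n$ using elementary transformations, which starts from the case $n=2$ treated in \cite{DO-L}. None of these steps is used here.

For $n=2$, parts b) and c) are due to Kim and Lee \cite{K-L}, and for $n=3$ the map $\Phi$ is a Hitchin fibration \cite[\S\,2]{BEHLV}. Benedetti, H\"oring and Liu \cite{B-H-L} have since identified $\Phi$ in all dimensions with a Hitchin morphism for twisted Spin bundles.

\smallskip
2) The work closest to this note is Hitchin's \cite{H}. Starting from the explicit tensors of \cite{BEHLV}, he expresses $\Phi$ as the determinant of a rank $2$ Higgs field on $\P^1$, whose entries are, up to normalization, the polynomials $u,v,w$ used below. He remarks that a general fiber is therefore an unramified covering of an open subset of a hyperelliptic Jacobian, related to the description in \cite{BEHLV} through multiplication by $2$ \cite[\S\,3]{H}. He also shows that on a general cotangent space $\Phi$ is given by the squares of $n$ linear forms \cite[\S\S\,4--5]{H}.

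We use these ideas, and prove what we need from them. What we add is the determination of the open subset, whose complement has codimension $2$, the connectedness of the covering, and the resulting proof of the whole Theorem.

\smallskip
3) The description of divisors on a hyperelliptic curve by triples of polynomials goes back to Jacobi. Mumford explains it in \cite[Ch.~IIIa]{M2}, where he applies it to the Neumann system through the same kind of quotient by sign changes. The idea of deducing a) and b) from c) by Hartogs' theorem is taken from \cite[5.1]{BEHLV}.

\subsection{Strategy}
By interpolation, a cotangent vector determines three polynomials $u,v,w$ in one variable, and $\Phi$ is $v^2-uw$ divided by a fixed polynomial (\S\,\ref{def}). The solutions of $v^2-uw=f$ describe the line bundles of degree $n$ on the curve $z^2=f$, apart from a subset of codimension $2$. A general fiber of $\Phi$ is a connected \'etale cover of this set of line bundles, and the Theorem follows (\S\,\ref{fibers}). A \emph{Lagrangian fibration} means here a surjective morphism whose general fiber is connected and Lagrangian. In \S\,\ref{special} we check that the special fibers are Lagrangian too.

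\subsection{Notations}
We write $P_d$ for the space of polynomials in $t$ of degree $\leq d$, and identify it with $H^0(\P^1,\O(d))$. Thus a nonzero element of $P_d$ has $d$ zeros on $\P^1$, counted with multiplicity.

Since $X$ is smooth, its equations can be put in the form $\sum x_i^2=\sum\mu_ix_i^2=0$, where $\mu_0,\ldots,\mu_{n+2}$ are distinct complex numbers \cite[Proposition 2.1]{R}. For $x,y\in\C^{n+3}$ we set
\[
p(t)=\prod_{i=0}^{n+2}(t-\mu_i)\,,\qquad \lr{x,y}=\sum_{i=0}^{n+2}\frac{x_iy_i}{p'(\mu_i)}\,,\qquad \mu x=(\mu_0x_0,\ldots,\mu_{n+2}x_{n+2})\,,
\]
and we rescale the coordinates so that $X$ is given by $\lr{x,x}=\lr{x,\mu x}=0$. The group $\Gamma=\{\pm1\}^{n+3}/\{\pm1\}\cong(\Z/2\Z)^{n+2}$ of sign changes acts on $X$, hence on $T^*X$. It is generated by the elements $\varepsilon_i$, where $\varepsilon_i$ changes the sign of the $i$-th coordinate only.

\section{Definition of $\Phi$}\label{def}

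We construct $\Phi$ by a formula. Corollary \ref{tensors} will show that it is the map of the Theorem.

The tangent space at $x\neq0$ to the affine cone over $X$ is the orthogonal of $x$ and $\mu x$. A cotangent vector to $X$ at $[x]$ is a linear form on this space which vanishes at $x$. We can write it as $\lr{\,\cdot\,,y}$, with $y$ determined modulo $x$ and $\mu x$. Hence $T^*X$ is the quotient of
\[
M=\{(x,y)\in\C^{n+3}\times\C^{n+3}\ |\ x\neq0,\ \ \lr{x,x}=\lr{x,\mu x}=\lr{x,y}=0\}
\]
by the equivalence relation
\begin{equation}\label{eqxy}
(x,y)\sim\bigl(cx,\ c^{-1}(y+\ell(\mu)x)\bigr)\,,\qquad c\in\C^*,\ \ell\in P_1\,.
\end{equation}
The projection $M\rightarrow T^*X$ has Zariski local sections, so a morphism on $M$ which is constant on equivalence classes descends to $T^*X$. The element $\varepsilon_i$ acts by $(x_i,y_i)\mapsto(-x_i,-y_i)$.

To any $x,y\in\C^{n+3}$ we attach the polynomials $u,v,w\in P_{n+2}$ such that
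\begin{equation}\label{uvw}
u(\mu_i)=x_i^2\,,\qquad v(\mu_i)=x_iy_i\,,\qquad w(\mu_i)=y_i^2\qquad(0\leq i\leq n+2)\,.
\end{equation}
For $r\in P_{n+2}$, Lagrange's formula and its expansion at infinity read
\begin{equation}\label{lagrange}
\frac{r}{p}=\sum_i\frac{r(\mu_i)}{p'(\mu_i)(t-\mu_i)}=\frac1t\sum_i\frac{r(\mu_i)}{p'(\mu_i)}+\frac1{t^2}\sum_i\frac{\mu_i\,r(\mu_i)}{p'(\mu_i)}+\cdots
\end{equation}
Taking $r=u$ and $r=v$, we obtain
\begin{equation}\label{degrees}
(x,y)\in M\quad\Longleftrightarrow\quad u\in P_n\mo\{0\}\ \mbox{ and }\ v\in P_{n+1}\,.
\end{equation}
By comparing values at the $\mu_i$, we see that (\ref{eqxy}) becomes
\begin{equation}\label{equvw}
(u,v,w)\sim\bigl(c^2u,\ v+\ell u,\ c^{-2}(w+2\ell v+\ell^2u)\bigr)\,,\qquad c\in\C^*,\ \ell\in P_1\,.
\end{equation}
For $(x,y)\in M$, the polynomial $v^2-uw$ lies in $P_{2n+2}$, vanishes at each $\mu_i$, and is unchanged under (\ref{equvw}). We can therefore define a morphism
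\[
\Phi:T^*X\longrightarrow P_{n-1}\cong\C^n\,,\qquad \Phi(x,y)=\frac{v^2-uw}{p}\,.
\]
It is $\Gamma$-invariant, and homogeneous of degree $2$ on each cotangent space.

Given $h\in P_{n-1}$, we call \emph{$h$-triple} an element $(u,v,w)$ of $P_n\times P_{n+1}\times P_{n+2}$ such that $u\neq0$ and $v^2-uw=ph$.

\begin{lem}\label{triples}
$1)$ The formulas $(\ref{uvw})$ induce a bijection between the $\Gamma$-orbits in $\Phi^{-1}(h)$ and the classes of $h$-triples modulo $(\ref{equvw})$.

$2)$ If $h(\mu_i)\neq0$ for all $i$, then $\Gamma$ acts freely on $\Phi^{-1}(h)$.
\end{lem}

\begin{proof}
1) An $h$-triple satisfies $v(\mu_i)^2=u(\mu_i)w(\mu_i)$. So for each $i$ the equations (\ref{uvw}) have a solution $(x_i,y_i)$, unique up to sign, and $(x,y)$ lies in $M$ by (\ref{degrees}). Since (\ref{eqxy}) corresponds to (\ref{equvw}), the assertion follows.

2) Suppose that a sign change $\varepsilon\in\{\pm1\}^{n+3}$ sends $(x,y)$ to an equivalent pair, with $c$ and $\ell$ as in (\ref{eqxy}). Since $u$ and $v$ are unchanged, (\ref{equvw}) gives $c=\pm1$ and $\ell=0$. Thus $\varepsilon(x,y)=c\,(x,y)$. No pair $(x_i,y_i)$ is zero, for otherwise $u,v,w$ would vanish at $\mu_i$ and $(t-\mu_i)^2$ would divide $ph$. Hence all the entries of $\varepsilon$ are equal to $c$.
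\end{proof}

\begin{lem}\label{squares}
There is a point $o\in X$ such that the restriction $\Phi:T^*_oX\rightarrow P_{n-1}$ is given, in suitable linear coordinates, by $(y_0,\ldots,y_{n-1})\mapsto(y_0^2,\ldots,y_{n-1}^2)$. In particular $\Phi$ is surjective.
\end{lem}

\begin{proof}
Write $p=ur$ with $u=\prod_{i<n}(t-\mu_i)$, and choose $x$ with $x_i^2=u(\mu_i)$ for all $i$. Then $o=[x]$ lies in $X$ by (\ref{degrees}), and $x_i=0$ for $i<n$. The vectors $y=(y_0,\ldots,y_{n-1},0,0,0)$ are orthogonal to $x$, and form an $n$-dimensional space meeting $\C x+\C\mu x$ only in $0$. This space is thus identified with $T^*_oX$. For such a vector we have $v=0$, so $h=\Phi(x,y)$ satisfies $w=-rh$. Hence $y_i^2=-r(\mu_i)h(\mu_i)$. As $r(\mu_i)\neq0$ for $i<n$, the $n$ forms $h\mapsto-r(\mu_i)h(\mu_i)$ are coordinates on $P_{n-1}$.
\end{proof}

\section{Fibers of $\Phi$}\label{fibers}

\subsection{Results}
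We say that $h\in P_{n-1}$ is \emph{general} if $f:=ph$ has $2n+2$ distinct roots in $\C$, and $\Phi$ is smooth along $F:=\Phi^{-1}(h)$. By generic smoothness, this holds on a dense open subset of $P_{n-1}$. The fiber $F$ is then smooth of pure dimension $n$. The equation $z^2=f$ defines a smooth curve $C$ of genus $n$ in the total space of $\O_{\P^1}(n+1)$, with a double covering $\pi:C\rightarrow\P^1$.

\begin{thm}\label{main}
For every smooth $X$ and every general $h$, the fiber $F$ is isomorphic to $A\mo Z$, where $A$ is an abelian variety and $Z$ is closed of codimension $\geq2$. Moreover $A$ is the quotient of the Jacobian of $C$ by a subgroup isomorphic to $(\Z/2\Z)^{n-2}$.
\end{thm}

This is part c) of the Theorem. Before proving it, we derive b) and a).

\begin{cor}\label{lag}
The map $\Phi$ is a Lagrangian fibration.
\end{cor}

\begin{proof}
It is surjective by Lemma \ref{squares}. Write the symplectic form as $\omega=d\eta$, with $\eta$ the Liouville form. By Hartogs' theorem the restriction of $\eta$ to $F=A\mo Z$ extends to $A$, where every holomorphic $1$-form is closed. So $\omega$ vanishes on $F$, which is connected of dimension $n$.
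\end{proof}

\begin{cor}\label{tensors}
The pull back $\Phi^*:\sy^{\pp}(P_{n-1}^*)\rightarrow H^0(X,\sy^{\pp}T_X)$ is an isomorphism. It maps $P_{n-1}^*$ onto $W$, so that $\Phi$ is the evaluation map $T^*X\rightarrow W^*$.
\end{cor}

\begin{proof}
Since $\Phi$ is surjective, $\Phi^*$ is injective. Let $s$ be a regular function on $T^*X$. By Theorem \ref{main} and Hartogs' theorem, $s$ is constant on each general fiber. In the coordinates of Lemma \ref{squares}, its restriction to $T^*_oX$ is therefore a polynomial which is even in each $y_i$. So there is a polynomial $g$ on $P_{n-1}$ such that $s-\Phi^*g$ vanishes on $T_o^*X$. This difference is constant on each general fiber, and each fiber meets $T^*_oX$. Hence $s=\Phi^*g$. The last assertion holds because $\Phi^*$ doubles degrees.
\end{proof}

\begin{rem}
Substituting (\ref{lagrange}) in $h/p=(v/p)^2-(u/p)(w/p)$ and taking the residue at $\mu_i$, one finds for $h=\Phi(x,y)$
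\[
h(\mu_i)=\sum_{j\neq i}\frac{(x_iy_j-x_jy_i)^2}{p'(\mu_j)(\mu_j-\mu_i)}\,.
\]
In the coordinates before rescaling, this is $p'(\mu_i)$ times the tensor $s_i$ of \cite[7.2]{BEHLV}. We thus recover the fact that any $n$ of these tensors form a basis of $W$.
\end{rem}

\subsection{Three lemmas}
We fix a general $h$. Let $J$ be the variety of line bundles of degree $n$ on $C$; it is isomorphic to the Jacobian of $C$. The line bundles $\pi^*\O(1)\otimes\O_C(E)$, with $E$ effective of degree $n-2$, form a closed subset $B\subset J$ of dimension $\leq n-2$. We put $J\oo=J\mo B$.

Let $(u,v,w)$ be an $h$-triple, and let $\Delta\subset\P^1$ be the subscheme of length $n$ defined by $u$. The equations
\begin{equation}\label{divisor}
u=0\,,\qquad z=v
\end{equation}
imply $z^2=f$. They therefore define a subscheme $D$ of $C$, which $\pi$ maps isomorphically onto $\Delta$. We view $D$ as an effective divisor of degree $n$.

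\begin{lem}\label{jacobi}
The map $(u,v,w)\mapsto\O_C(D)$ is a bijection from the set of classes of $h$-triples onto $J\oo$.
\end{lem}

\begin{proof}
Call an effective divisor $D$ of degree $n$ on $C$ \emph{simple} if $\pi$ embeds it in $\P^1$. This means that its intersection with each fiber of $\pi$ has length $\leq 1$, in other words that $D$ contains no divisor $\pi^*a$ with $a\in\P^1$.

Equivalent triples define the same simple divisor. Conversely, let $D$ be simple. Its image $\Delta$ has an equation $u\in P_n$, unique up to a scalar, and $z_{|D}$ is a section of $\O_\Delta(n+1)$. Consider the exact sequence
\[
0\rightarrow P_1\xrightarrow{\ u\ }P_{n+1}\rightarrow H^0(\O_\Delta(n+1))\rightarrow0\,.
\]
It shows that this section lifts to some $v\in P_{n+1}$, unique modulo $uP_1$. Then $v^2-f$ vanishes on $\Delta$, so it equals $uw$ for a unique $w\in P_{n+2}$. Hence $D$ comes from exactly one class of $h$-triples.

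It remains to see that $D\mapsto\O_C(D)$ is a bijection from the set of simple divisors onto $J\oo$. By Riemann--Roch every $L\in J$ is of the form $\O_C(D)$ with $D$ effective, and $D$ is simple if $L\notin B$. Now let $D$ be any simple divisor. The sections of $K_C=\pi^*\O(n-1)$ all come from $P_{n-1}$, and no nonzero element of $P_{n-1}$ vanishes on $\Delta$. So $h^0(K_C-D)=0$, and $h^0(D)=1$ by Riemann--Roch. Thus $\O_C(D)$ determines $D$. It does not lie in $B$, since the elements of $B$ have $h^0\geq2$.
\end{proof}

Lemmas \ref{triples} and \ref{jacobi} give a surjective map $\rho:F\rightarrow J\oo$ whose fibers are the $\Gamma$-orbits.

\begin{lem}\label{etale}
The map $\rho$ is an \'etale Galois covering with group $\Gamma$.
\end{lem}

\begin{proof}
Let $M_h\subset M$ be the inverse image of $F$. The equations (\ref{divisor}) define a subscheme of $M_h\times C$ isomorphic to $\{u=0\}\subset M_h\times\P^1$, hence finite and flat of degree $n$ over $M_h$. This family of divisors defines a morphism $M_h\rightarrow J$, so $\rho$ is a morphism.

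By Lemma \ref{triples}, $\Gamma$ acts freely on $F$. So $F\rightarrow F/\Gamma$ is \'etale, and $F/\Gamma$ is smooth of pure dimension $n$. The induced map $F/\Gamma\rightarrow J\oo$ is a bijective morphism between smooth complex varieties of the same pure dimension, hence an isomorphism.
\end{proof}

\begin{lem}\label{connected}
The fiber $F$ is connected.
\end{lem}

\begin{proof}
Since $J\oo$ is connected, each connected component of $F$ maps onto $J\oo$, and $\Gamma$ permutes these components transitively. It is therefore enough to show that each $\varepsilon_i$ preserves each component.

As $\deg h=n-1\geq1$, the polynomial $h$ has a root $\lambda$. Choose a piecewise linear loop $\tau:[0,1]\rightarrow\C\mo f^{-1}(0)$ with winding number $1$ around $\mu_i$ and $\lambda$, and $0$ around the other roots of $f$. Then $\sqrt f$ returns to its initial value along $\tau$, so $\tau$ lifts to a \emph{loop} $\tilde\tau$ in $C$. Choose $a\in\C$ outside the loop $\tau$ with $f(a)\neq0$, and a point $\tilde a\in C$ above $a$. The divisors $\tilde\tau(\theta)+(n-1)\tilde a$, for $\theta\in[0,1]$, are simple, and so define a loop in $J\oo$.

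Lift this loop to a path $\xi$ in a given component of $F$, and let $[x(\theta)]$ be the image of $\xi(\theta)$ in $X$. The polynomial $u$ attached to $\xi(\theta)$ is proportional to $(t-\tau(\theta))(t-a)^{n-1}$. We can therefore choose $x(\theta)$ continuously so that
\[
x_j(\theta)^2=(\mu_j-\tau(\theta))\,(\mu_j-a)^{n-1}\qquad(0\leq j\leq n+2)\,.
\]
By the choice of the winding numbers, $x_i(1)=-x_i(0)$, while $x_j(1)=x_j(0)$ for $j\neq i$. Now $\xi(1)=\gamma\,\xi(0)$ for some $\gamma\in\Gamma$. Since no coordinate of $x(0)$ is zero, we must have $\gamma=\varepsilon_i$. So $\varepsilon_i$ preserves the given component.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use two standard facts on \'etale coverings.

\smallskip
$\bullet$ (Purity, \cite[Exp.~X, Corollaire 3.3]{G}.) If $B$ is a closed subset of codimension $\geq2$ in a smooth variety $J$, every finite \'etale covering of $J\mo B$ extends to a finite \'etale covering of $J$.

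$\bullet$ (Serre--Lang, \cite[\S\,18]{M1}.) A connected finite \'etale covering of an abelian variety is, for a suitable choice of origin, an isogeny of abelian varieties.

\smallskip
Choose an origin in $J$. By Lemmas \ref{etale} and \ref{connected} and these two facts, $\rho$ extends to an isogeny $A\rightarrow J$ with kernel $\Gamma$. Then $F=A\mo Z$, where $Z$ is the inverse image of $B$ and so has codimension $\geq2$.

Finally, $\Gamma\cong(\Z/2\Z)^{n+2}$ lies in the $2$-torsion subgroup $A[2]\cong(\Z/2\Z)^{2n}$. Hence $A\cong A/A[2]$ is the quotient of $J=A/\Gamma$ by $A[2]/\Gamma\cong(\Z/2\Z)^{n-2}$.\qed

\section{The special fibers}\label{special}

The Theorem is now proved. Some authors require all the fibers of a Lagrangian fibration to be Lagrangian; we show that b) also holds in this sense.

\begin{prop}
For every $h\in P_{n-1}$, each irreducible component $Y$ of $\Phi^{-1}(h)$ has dimension $n$, and $\omega$ vanishes on the smooth locus of the reduced variety $Y$.
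\end{prop}

\begin{proof}
Let $X_k$ be the set of points $[x]\in X$ for which $u$ has exactly $k$ distinct zeros on $\P^1$. The map $[x]\mapsto[u]$ has finite fibers, so $\dim X_k\leq k$. Fix $x$ with $[x]\in X_k$. By Lemma \ref{triples}, a point of $\Phi^{-1}(h)$ above $[x]$ is determined, up to finitely many choices, by the class of $v$ in the $n$-dimensional space $P_{n+1}/uP_1$. The condition $v^2=ph$ at the $k$ zeros of $u$ confines this class to finitely many affine subspaces of dimension $n-k$. Hence $\dim Y\leq n$. Equality holds because $\Phi^{-1}(h)$ is defined by $n$ equations.

Let $\Lambda\subset P_{n-1}$ be a line joining $h$ to a general point. The components of $\Phi^{-1}(\Lambda)$ have dimension $\geq n+1$; by the above, they have dimension $n+1$ and dominate $\Lambda$. Let $N$ be the normalization of a component containing $Y$, and let $Y'\subset N$ be a prime divisor mapping onto $Y$. Near a general point of $Y'$, both $N$ and $Y'$ are smooth, and the map $N\rightarrow\Lambda$ is given by $\zeta^m$, for some $m\geq 1$ and some local analytic equation $\zeta$ of $Y'$. By Corollary \ref{lag}, the pull back of $\omega$ vanishes on the general level sets of $\zeta$. By continuity it vanishes on $\{\zeta=0\}$. As $Y'\rightarrow Y$ is generically \'etale, $\omega$ vanishes on the smooth locus of $Y$.
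\end{proof}

\end{document}
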